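\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,fullpage}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\p}{\partial}
\newcommand{\z}{\bar z}
\newcommand{\dbarb}{\bar\partial_b}
\newcommand{\Boxb}{\Box_b}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\Rre}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[The complex Green operator on quadrics]{The Complex Green Operator on Quadrics with Nonzero Eigenvalues -- A Short Proof of the Pointwise Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

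\begin{abstract}
Boggess and Raich proved optimal pointwise bounds for the complex Green operator, and for all of its derivatives, on quadrics whose directional Levi forms are nondegenerate. We give a short, self-contained proof that treats all form degrees at once, including the degree in which $\Box_b$ has a null space. We show that 1) the kernel of $\Box_b e^{-\Box_b}$ is a Schwartz function, and 2) the Green kernel is an integral of dilates of this function.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The subject of this paper is the size of the fundamental solution of the Kohn Laplacian $\Boxb=\dbarb\dbarb^*+\dbarb^*\dbarb$ on a quadric
\begin{equation}\label{eqn:M}
M=\{(z,w)\in\C^d\times\C^m:\Imm w=\phi(z,z)\}.
\end{equation}
Here $\phi$ is a $\C^m$-valued Hermitian form. Each $\lambda\in\R^m$ gives a \emph{directional Levi form} $\lambda\cdot\phi(z,z)=z^*A_\lambda z$, whose Hermitian matrix $A_\lambda=\sum_\ell\lambda_\ell A_\ell$ is linear in $\lambda$. Let $S_q$ be the orthogonal projection of $L^2_{0,q}(M)$ onto $\ker\Boxb$. As in \cite{BR22,BR23}, the \emph{complex Green operator} is
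\begin{equation}\label{eqn:N def}
N_{0,q}=\int_0^\infty e^{-s\Boxb}(\Id-S_q)\,ds .
\end{equation}

Suppose that $A_\lambda$ is invertible for all $\lambda\ne0$. When $m\geq2$, this forces $d=2n$ to be even, and $S_q\neq0$ exactly when $q=n$. Boggess and Raich \cite[Theorem 2.1]{BR23} proved that in every degree the kernel of $N_{0,q}$ satisfies the estimates familiar from the Heisenberg group. They start from an explicit integral for the kernel that becomes singular at $z=0$, and they find the necessary cancellation through expansions in symmetric polynomials, a parity count, special integrals over the sphere, and repeated integration by parts. The argument separates two regions of $M$ and two ranges of the integration variable, and it needs a supplement for $q=n$ \cite[Sections 4--12]{BR23}.

Our proof has no cases and no expansions. It rests on two observations. First, integration by parts in $s$ turns \eqref{eqn:N def} into
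\begin{equation}\label{eqn:N by parts}
N_{0,q}=\int_0^\infty s\Boxb e^{-s\Boxb}\,ds,
\end{equation}
in which $S_q$ no longer appears. Second, the partial Fourier transform of the heat kernel is a polynomial in the entries of $A_\lambda$ and $T_s=A_\lambda\coth(sA_\lambda)$, multiplied by $e^{-z^*T_sz}$. Time enters only through $T_s$, so each term of the time derivative contains an entry of $\p_sT_s=-(A_\lambda/\sinh sA_\lambda)^2$. By the eigenvalue hypothesis, this matrix decays exponentially in $\lambda$. Hence $\Boxb e^{-\Boxb}$ has a Schwartz kernel even when $e^{-\Boxb}$ does not, and the estimates follow from \eqref{eqn:N by parts} by scaling.

The tools are classical. The heat kernel formula is a form of Mehler's formula. It is due to Hulanicki \cite{Hul76} and Gaveau \cite{Gav77} for the Heisenberg sub-Laplacian and to Boggess and Raich \cite{BR11} for $\Boxb$ on quadrics; see also \cite{BGG96}. We include its short verification. The device of replacing eigenvalues and eigenvectors by functions of $A_\lambda$ and their minors is taken from \cite{BR23}. Identity \eqref{eqn:N by parts} is a variant of Calder\'on's reproducing formula, and integrating dilates of a Schwartz function is a standard way to produce homogeneous kernels \cite{Fol75,FS82}. Our contribution is to combine \eqref{eqn:N by parts} with the polynomial form of the heat kernel.

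There are other approaches to parts of the problem. For $m\ge2$ and $q\neq n$, Peloso and Ricci \cite{PR03} proved that $\Boxb$ is hypoelliptic, so one can appeal to a version for systems of Folland's theorem on homogeneous fundamental solutions \cite{Fol75}. That route uses two substantial theorems and is closed when $q=n$. On finite type boundaries in $\C^2$, Nagel and Stein \cite{NS01} and Street \cite{Str09} estimated the $\Boxb$-heat kernel and its time derivatives in the presence of a null space. Street's argument takes the bounds on the relative fundamental solution as input, so it runs opposite to ours. Projections of Szeg\H{o} type in the nondegenerate step two setting are studied in \cite{vE10,KCW24}. None of these results is used below.

Section \ref{sec:main} states the theorem, and Section \ref{sec:notation} fixes conventions and derives the heat kernel. The proof occupies Sections \ref{sec:schwartz} and \ref{sec:proof}. Section \ref{sec:example} works out an example with $q=n$.

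\section{Main Results}\label{sec:main}

We use $(z,t)=(z,\Rre w)$ as coordinates on $M$. This identifies $M$ with a group $G=\C^d\times\R^m$, whose convolution is recalled in Section \ref{sec:notation}. Put
\[
\rho(z,t)=\max\{|z|,|t|^{1/2}\}.
\]
For $I=(I^1,I^2)\in\N_0^{2d}\times\N_0^m$, write $D^I=\p_{z,\z}^{I^1}\p_t^{I^2}$ and $\la I\ra=|I^1|+2|I^2|$.

\begin{thm}\label{thm:main}
Let $d\ge2$, $m\geq1$ and $0\le q\le d$. Suppose that the quadric \eqref{eqn:M} has $A_\lambda$ invertible for every $\lambda\neq0$. Then for each $(0,q)$-form $f\in L^1\cap L^2$, the integral defining $N_{0,q}f$ converges absolutely in $L^2$, and $N_{0,q}f=f*N$. The matrix-valued kernel $N\in L^1+L^2$ is smooth away from the origin, and for every $I$ there is a constant $C_I$ such that
\[
|D^IN(z,t)|\le\frac{C_I}{\rho(z,t)^{2(d+m-1)+\la I\ra}},\qquad (z,t)\ne(0,0).
\]
\end{thm}

\begin{rem}
With $d=2n$ this is \cite[Theorem 2.1]{BR23}, including the case $q=n$. The mapping properties in \cite[Section 2]{BR23} are deduced there from this estimate, and we do not revisit that deduction.
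\end{rem}

\section{Notation and Hypotheses}\label{sec:notation}

By compactness of the unit sphere of $\R^m$, the hypothesis gives constants $c,C>0$ such that
\begin{equation}\label{eqn:hyp}
c|\lambda|\le|\mu|\le C|\lambda|\quad\text{for every eigenvalue $\mu$ of $A_\lambda$.}
\end{equation}

\subsection{The group and the Kohn Laplacian}
We take $\lambda\cdot\phi(z,z')=(z')^*A_\lambda z$. The group law is $(z,t)(z',t')=(z+z',t+t'+2\Imm\phi(z,z'))$, and Lebesgue measure is a Haar measure. The forms $d\z_j$ are orthonormal. Identifying them with the standard basis of $\C^d$, we view $(0,q)$-forms as functions with values in $\Lambda^q\C^d$. If $\epsilon_j=d\z_j\wedge\cdot\,$, then
\[
\dbarb=\sum_j\epsilon_j\bar Z_j,\qquad \bar Z_j=\p_{\z_j}-i\sum_\ell(A_\ell z)_j\,\p_{t_\ell},
\]
and the $\bar Z_j$ are left invariant. We give $\dbarb$ its maximal domain in $L^2$, so that $\Boxb$ is self-adjoint and nonnegative. (The right invariant conventions of \cite{BR22,BR23} differ from these by $t\mapsto-t$, which does not affect the theorem.)

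Let $\hat f(z,\lambda)=\int e^{-i\lambda\cdot t}f(z,t)\,dt$. For a kernel $K$ with values in $\operatorname{End}(\Lambda^q\C^d)$, set $(f*K)(x)=\int_GK(y^{-1}x)f(y)\,dy$. Then $\widehat{f*K}(\cdot,\lambda)=\hat f(\cdot,\lambda)*_\lambda\hat K(\cdot,\lambda)$, where
\[
(u*_\lambda k)(z)=\int_{\C^d}k(z-z')\,u(z')\,e^{2i\lambda\cdot\Imm\phi(z,z')}\,dz' .
\]
The transform takes $\bar Z_j$ to $a_j=\p_{\z_j}+(A_\lambda z)_j$. By Plancherel's theorem, it takes $\Boxb$ to the direct integral of the Laplacians $\Box_\lambda$ of the operators $\sum_j\epsilon_ja_j$ on $\C^d$, and it does the same for bounded functions of $\Boxb$. Since $[a_j,a_k^*]=2(A_\lambda)_{jk}$,
\begin{equation}\label{eqn:Box lambda}
\Box_\lambda=\sum_ja_j^*a_j+2\sum_{j,k}(A_\lambda)_{jk}\,\epsilon_j\epsilon_k^* .
\end{equation}
For Schwartz $k$, differentiation under the integral gives $a_j(u*_\lambda k)=u*_\lambda a_jk$. The same holds for $a_j^*$, and hence for $\Box_\lambda$.

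\subsection{The heat kernel}
For a $d\times d$ matrix $X$, let $\Lambda^qX$ be the induced map on $\Lambda^q\C^d$. Its entries are the $q\times q$ minors of $X$. By Jacobi's formula for the minors of an inverse, the entries of $\det(X)\,\Lambda^q(X^{-1})$ are, up to sign, the $(d-q)\times(d-q)$ minors of $X$. Therefore
\[
P(A,T)=\pi^{-d}\det(T+A)\,\Lambda^q\big((T+A)^{-1}\big)\,\Lambda^q(T-A)
\]
is a \emph{polynomial} in the entries of $A$ and $T$, homogeneous of degree $d$. For $s>0$ define
\begin{equation}\label{eqn:h}
h_s(z,\lambda)=P(A_\lambda,T_s)\,e^{-z^*T_sz},\qquad T_s=A_\lambda\coth(sA_\lambda),
\end{equation}
with $T_s=s^{-1}\Id$ at $\lambda=0$.

\begin{prop}[Mehler's formula, cf.\ \cite{BR11}]\label{prop:mehler}
For $\lambda\ne0$ and $u\in L^2_{0,q}(\C^d)$, we have $e^{-s\Box_\lambda}u=u*_\lambda h_s(\cdot,\lambda)$.
\end{prop}

\begin{proof}
Since $\lambda$ is fixed, we may choose unitary coordinates in which $A_\lambda$ is diagonal with entries $\mu_j$. Then $\Box_\lambda$ and $h_s$ are diagonal in the basis $d\z^L$, $|L|=q$. Fix $L$, let $\sigma_j=1$ for $j\in L$ and $\sigma_j=-1$ otherwise, and put $\tau_j=\mu_j\coth(s\mu_j)$. The $L$th entries of \eqref{eqn:Box lambda} and \eqref{eqn:h} are
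\[
\sum_j\Big(-\p_{z_j}\p_{\z_j}+\mu_j(\z_j\p_{\z_j}-z_j\p_{z_j})+\mu_j^2|z_j|^2+\sigma_j\mu_j\Big)
\quad\text{and}\quad
\prod_j\frac{\tau_j-\sigma_j\mu_j}{\pi}\,e^{-\tau_j|z_j|^2}.
\]
The $j$th summand multiplies the $j$th factor by $\tau_j+\sigma_j\mu_j+(\mu_j^2-\tau_j^2)|z_j|^2$. Because $\p_s\tau_j=\mu_j^2-\tau_j^2$, so does $-\p_s$. Thus $(\p_s+\Box_\lambda)h_s=0$. As $s\to0$ we have $\tau_j\to\infty$, and the $j$th factor has mass $1-\sigma_j\mu_j/\tau_j\to1$, so $h_s$ is an approximate identity.

Consequently, for $u\in C_c^\infty$, the Schwartz forms $u*_\lambda h_s$ solve the heat equation and tend to $u$ in $L^2$. Schwartz forms lie in the domain of $\Box_\lambda\geq 0$, so $\|u*_\lambda h_s-e^{-s\Box_\lambda}u\|_2$ is nonincreasing in $s$, and hence zero. Density gives the general case.
\end{proof}

\section{Analysis of the Kernel of $\Boxb e^{-\Boxb}$}\label{sec:schwartz}

Set
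\[
T(\lambda)=T_1=A_\lambda\coth A_\lambda,\qquad W(\lambda)=-\p_sT_s\big|_{s=1}=\Big(\frac{A_\lambda}{\sinh A_\lambda}\Big)^2 .
\]
Since $x\coth x\geq1$ on $\R$, we have $T(\lambda)\ge\Id$. The following lemma is the only place where the eigenvalue hypothesis is needed.

\begin{lem}\label{lem:matrix}
The functions $T$ and $W$ are smooth on $\R^m$, and for every multiindex $\alpha$,
\[
\|\p^\alpha T(\lambda)\|\le C_\alpha(1+|\lambda|),\qquad\|\p^\alpha W(\lambda)\|\le C_\alpha e^{-c|\lambda|}.
\]
\end{lem}

\begin{proof}
Let $F$ be holomorphic on the strip $|\Imm\zeta|<\pi$. Fix $\lambda_0\in\R^m$, and let $\gamma$ be the boundary of the union of the unit discs centered at the eigenvalues of $A_{\lambda_0}$. Its length is at most $2\pi d$. For $\lambda$ near $\lambda_0$, Cauchy's formula gives
\[
F(A_\lambda)=\frac1{2\pi i}\oint_\gamma F(\zeta)R\,d\zeta,\qquad R=(\zeta-A_\lambda)^{-1},
\]
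so $F(A_\lambda)$ is smooth in $\lambda$. We have $\p_{\lambda_\ell}R=RA_\ell R$. Also $\|R\|=1$ on $\gamma$ when $\lambda=\lambda_0$, because $A_{\lambda_0}$ is Hermitian. Hence
\[
\big\|\p_\lambda^\alpha F(A_\lambda)|_{\lambda=\lambda_0}\big\|\le C_\alpha\max_\gamma|F|,
\]
with $C_\alpha$ independent of $\lambda_0$. On $\gamma$ we have $|\Imm\zeta|\le1$, and \eqref{eqn:hyp} gives $c|\lambda_0|-1\le|\zeta|\le C|\lambda_0|+1$. Now take $F(\zeta)=\zeta\coth\zeta$ and $F(\zeta)=(\zeta/\sinh\zeta)^2$. On $|\Imm\zeta|\le1$ these are $O(1+|\zeta|)$ and $O(e^{-|\zeta|})$, respectively.
\end{proof}

\begin{prop}\label{prop:schwartz}
There is a matrix-valued Schwartz function $\psi$ on $G$ such that, for all $s>0$ and $f\in L^2_{0,q}(G)$,
\[
s\Boxb e^{-s\Boxb}f=f*\psi_s,\qquad\text{where }\ \psi_s(z,t)=s^{-d-m}\psi(z/\sqrt s,\,t/s).
\]
\end{prop}

\begin{proof}
Let $g=-\p_sh_s|_{s=1}$. The chain rule applied to \eqref{eqn:h} gives
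\[
g(z,\lambda)=\sum_{j,k}W_{jk}(\lambda)\Big[\frac{\p P}{\p T_{jk}}\big(A_\lambda,T(\lambda)\big)-\z_jz_k\,P\big(A_\lambda,T(\lambda)\big)\Big]e^{-z^*T(\lambda)z}.
\]
The bracket is a polynomial in $z$, $\z$, $\lambda$ and the entries of $T(\lambda)$. By Lemma \ref{lem:matrix} and $T\ge\Id$, each derivative of $g$ in $(z,\z,\lambda)$ is therefore bounded by a polynomial in $|z|$ and $|\lambda|$ times $e^{-c|\lambda|-|z|^2}$. So $g$ is Schwartz on $\C^d\times\R^m$, and $g=\hat\psi$ for a Schwartz function $\psi$.

The homogeneity of $P$ gives $h_{rs}(z,\lambda)=s^{-d}h_r(z/\sqrt s,s\lambda)$. Differentiating at $r=1$,
\[
-s\,\p_sh_s(z,\lambda)=s^{-d}g(z/\sqrt s,s\lambda)=\widehat{\psi_s}(z,\lambda).
\]
For fixed $\lambda\neq0$, the map $s\mapsto h_s(\cdot,\lambda)$ is $C^1$ into $L^1(\C^d)$. We may thus differentiate the identity of Proposition \ref{prop:mehler} to get $s\Box_\lambda e^{-s\Box_\lambda}u=u*_\lambda\widehat{\psi_s}(\cdot,\lambda)$. Take $u=\hat f(\cdot,\lambda)$ and invert the Fourier transform.
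\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We show that the kernel is
\begin{equation}\label{eqn:N kernel}
N(z,t)=\int_0^\infty\psi_s(z,t)\,ds .
\end{equation}

\subsection{The estimate}
Fix $I$, put $b=d+m+\la I\ra/2$, and write $\rho=\rho(z,t)$. Since $\psi$ is Schwartz, $|D^I\psi|\le C_I(1+\rho^2)^{-b}$. Therefore
\[
|D^I\psi_s(z,t)|\le C_I\,s^{-b}(1+\rho^2/s)^{-b}=C_I(s+\rho^2)^{-b}.
\]
Away from the origin, then, \eqref{eqn:N kernel} converges and may be differentiated under the integral sign, and
\[
|D^IN(z,t)|\le C_I\int_0^\infty\frac{ds}{(s+\rho^2)^b}=\frac{C_I}{b-1}\,\rho^{-2(d+m-1)-\la I\ra}.
\]

\subsection{Identification of the kernel}
We have $\|\psi_s\|_1=\|\psi\|_1$ and $\|\psi_s\|_2=s^{-(d+m)/2}\|\psi\|_2$. As $d+m\geq3$, the part of \eqref{eqn:N kernel} over $s\le1$ converges absolutely in $L^1$, and the part over $s\ge1$ converges absolutely in $L^2$. Let $f\in L^1\cap L^2$. By Young's inequality and Proposition \ref{prop:schwartz},
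\[
f*N=\int_0^\infty r\Boxb e^{-r\Boxb}f\,dr,
\]
with absolute convergence in $L^2$. The spectral theorem gives $e^{-r\Boxb}f\to S_qf=e^{-s\Boxb}S_qf$ as $r\to\infty$. Writing $r=\int_0^rds$ and using Fubini's theorem, we obtain
\[
f*N=\int_0^\infty\!\!\int_s^\infty\Boxb e^{-r\Boxb}f\,dr\,ds=\int_0^\infty e^{-s\Boxb}(\Id-S_q)f\,ds=N_{0,q}f,
\]
again with absolute convergence in $L^2$. This proves Theorem \ref{thm:main}. \qed

\begin{rem}
\begin{enumerate}[1.]
\item By \eqref{eqn:N kernel}, $N(rz,r^2t)=r^{-2(d+m-1)}N(z,t)$ for $r>0$. So the exponent in the theorem is the only possible one for each derivative that does not vanish identically.
\item Since $\Boxb$ is closed, \eqref{eqn:N def} gives $\Boxb N_{0,q}f=f-S_qf$. Thus $S_q$ is convolution with $\delta_0\Id-\Boxb N$. Its kernel is therefore smooth away from the origin and homogeneous of degree $-2(d+m)$.
\end{enumerate}
\end{rem}

\section{An Example}\label{sec:example}

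\begin{example}
Let $d=m=2$ and $\phi(z,z)=(2\Rre(z_1\z_2),\,|z_1|^2-|z_2|^2)$. This is the first quadric among the examples of \cite{BR23}, where it is treated for $q=0$. We take the exceptional degree $q=1$. Here
\[
A_\lambda=\begin{pmatrix}\lambda_2&\lambda_1\\ \lambda_1&-\lambda_2\end{pmatrix},\qquad A_\lambda^2=|\lambda|^2\Id,
\]
so $T(\lambda)$ is the scalar $\tau=|\lambda|\coth|\lambda|$, and
\[
h_1(z,\lambda)=\pi^{-2}(\tau-A_\lambda)^2e^{-\tau|z|^2}.
\]
At $z=0$ this matrix has the eigenvalue $\pi^{-2}(\tau+|\lambda|)^2$, which grows quadratically in $\lambda$. The heat kernel is therefore not a Schwartz function, a reflection of the fact that $S_1\ne0$. One time derivative produces the decaying factor:
\[
\hat\psi(z,\lambda)=\frac{|\lambda|^2}{\pi^2\sinh^2|\lambda|}\Big[2(\tau-A_\lambda)-|z|^2(\tau-A_\lambda)^2\Big]e^{-\tau|z|^2}.
\]
\end{example}

\begin{thebibliography}{KCW24}

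\bibitem[BGG96]{BGG96}
R.~Beals, B.~Gaveau, and P.~C. Greiner.
\newblock The Green function of model step two hypoelliptic operators and the analysis of certain tangential Cauchy Riemann complexes.
\newblock {\em Adv. Math.}, 121:288--345, 1996.

\bibitem[BR11]{BR11}
A.~Boggess and A.~Raich.
\newblock The $\Box_b$-heat equation on quadric manifolds.
\newblock {\em J. Geom. Anal.}, 21:256--275, 2011.

\bibitem[BR22]{BR22}
A.~Boggess and A.~Raich.
\newblock The fundamental solution to $\Box_b$ on quadric manifolds -- Part 1. General formulas.
\newblock {\em Proc. Amer. Math. Soc. Ser. B}, 9:186--203, 2022.

\bibitem[BR23]{BR23}
A.~Boggess and A.~Raich.
\newblock The fundamental solution to $\Box_b$ on quadric manifolds -- Part 4. Nonzero eigenvalues.
\newblock arXiv:2101.08321. Journal version: {\em Trans. Amer. Math. Soc. Ser. B}, 10:507--541, 2023. Numbering refers to the arXiv version.

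\bibitem[Fol75]{Fol75}
G.~B. Folland.
\newblock Subelliptic estimates and function spaces on nilpotent Lie groups.
\newblock {\em Ark. Mat.}, 13:161--207, 1975.

\bibitem[FS82]{FS82}
G.~B. Folland and E.~M. Stein.
\newblock {\em Hardy Spaces on Homogeneous Groups}.
\newblock Princeton University Press, 1982.

\bibitem[Gav77]{Gav77}
B.~Gaveau.
\newblock Principe de moindre action, propagation de la chaleur et estim\'ees sous elliptiques sur certains groupes nilpotents.
\newblock {\em Acta Math.}, 139:95--153, 1977.

\bibitem[Hul76]{Hul76}
A.~Hulanicki.
\newblock The distribution of energy in the Brownian motion in the Gaussian field and analytic hypoellipticity of certain subelliptic operators on the Heisenberg group.
\newblock {\em Studia Math.}, 56:165--173, 1976.

\bibitem[KCW24]{KCW24}
Q.~Kang, D.-C. Chang, and W.~Wang.
\newblock Spectral projection operators of the sub-Laplacian and Laguerre calculus on non-degenerate nilpotent Lie groups of step two.
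\newblock arXiv:2404.03378.

\bibitem[NS01]{NS01}
A.~Nagel and E.~M. Stein.
\newblock The $\Box_b$-heat equation on pseudoconvex manifolds of finite type in $\mathbb C^2$.
\newblock {\em Math. Z.}, 238:37--88, 2001.

\bibitem[PR03]{PR03}
M.~Peloso and F.~Ricci.
\newblock Analysis of the Kohn Laplacian on quadratic CR manifolds.
\newblock {\em J. Funct. Anal.}, 203:321--355, 2003.

\bibitem[Str09]{Str09}
B.~Street.
\newblock The $\Box_b$ heat equation and multipliers via the wave equation.
\newblock {\em Math. Z.}, 263:861--886, 2009.

\bibitem[vE10]{vE10}
E.~van Erp.
\newblock Contact structures of arbitrary codimension and idempotents in the Heisenberg algebra.
\newblock arXiv:1001.5426.

\end{thebibliography}
\end{document}
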